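\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\HD}{\mathbf{HD}}
\newcommand{\Hp}{\overline{H}{}^{1}_{p}}
\newcommand{\Ext}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\IS}{\mathrm{IS}}
\DeclareMathOperator{\dist}{dist}

\title{Harmonic functions in the reduced $\ell^p$-cohomology of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the harmonic functions attached to reduced $\ell^p$-cohomology classes of degree one on graphs of bounded degree. Under an isoperimetric inequality of dimension $d>2$, the cohomology embeds into the harmonic functions modulo constants for every $p<d$, as proposed by Gournay, and this fails for $p\geq d$. We determine exactly the exponents $q$ for which non-zero cohomology forces a non-constant harmonic function with gradient in $\ell^q$. When $p\neq2$, no sublinear isoperimetric profile guarantees $q=p$. This gives a negative answer to a question of Pansu, in its formulation for graphs. As an application, a bounded degree graph that is sphere packed in $\R^n$ and satisfies an isoperimetric inequality of dimension greater than $n$ carries non-constant bounded harmonic functions.
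\end{abstract}

\maketitle

\section{Introduction}

Harmonic functions are the natural representatives of $\ell^2$-cohomology. On a transient graph, every function of finite Dirichlet energy is the sum of a harmonic function of finite energy and a limit of finitely supported functions \cite{Soardi}. This is the Royden decomposition. It identifies a quasi-isometry invariant of the graph with a space of solutions of a linear equation.

For $p\neq2$, functions of finite $p$-energy define the reduced $\ell^p$-cohomology, which sees much more of the geometry at infinity. It is related to the conformal dimension of hyperbolic groups \cite{Pansu,Gromov,BourdonPajot} and it obstructs sphere packings \cite{BS2013}. Its canonical representatives, however, solve the nonlinear $p$-Laplace equation. In this paper, we determine how far an isoperimetric inequality allows one to use ordinary harmonic functions instead.

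Throughout, $G=(V,E)$ is an infinite connected graph of bounded degree. We orient the edges arbitrarily and write $\nabla f(e)=f(y)-f(x)$ for $e=xy$. A function $h$ is \emph{harmonic} if $\sum_{y\sim x}(h(y)-h(x))=0$ at every vertex $x$. We denote by $c_0$ the space of functions $u$ on $V$ such that $\{|u|>\epsilon\}$ is finite for every $\epsilon>0$.

\begin{definition}
For $1\leq p<\infty$, let $\D^p$ be the space of functions $f:V\to\R$ with $\nabla f\in\ell^p(E)$, normed by $|f(o)|+\|\nabla f\|_p$ for a fixed vertex $o$. Let $\D^p_0$ be the closure of the finitely supported functions and let $\HD^p$ be the subspace of harmonic functions. The reduced $\ell^p$-cohomology in degree one is
\[
\Hp(G):=\D^p/(\D^p_0+\R).
\]
\end{definition}

\begin{definition}
A profile is a concave non-decreasing function $\Phi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is sublinear if $\Phi(t)/t\to0$ as $t\to\infty$. The graph satisfies $\IS_\Phi$ if there is $\kappa>0$ such that
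\[
|\partial A|\geq\kappa\,\Phi(|A|)
\]
for every finite $A\subset V$, where $\partial A$ is the set of edges joining $A$ to its complement. For $\Phi(t)=t^{1-1/d}$ with real $d>1$, we write $\IS_d$.
\end{definition}

If $G$ is non-amenable, that is, if it satisfies $\IS_\Phi$ with $\Phi(t)=t$, then the Laplacian is invertible on $\ell^p(V)$ for $1<p<\infty$. Every class in $\Hp(G)$ then contains an element of $\HD^p$, a result that goes back to Lohou\'e \cite{Lohoue}. Pansu \cite[\S1.9, Question 6]{Pansu} asked whether infinite isoperimetric dimension can replace non-amenability. We consider the question for graphs, in the form recorded by Gournay \cite[\S1]{Gournay2015}.

\begin{question}[Pansu]\label{q:pansu}
Suppose $G$ satisfies $\IS_d$ for every $d$, and let $1<p<\infty$. Is $\Hp(G)\neq0$ equivalent to the existence of a non-constant function in $\HD^p$?
\end{question}

The strongest earlier result that we know is due to Gournay \cite[Theorem 1.2]{Gournay2015}. Assuming $\IS_d$ and $p<d/2$, he embedded $\Hp(G)$ into the harmonic functions modulo constants. If $\Hp(G)\neq0$, he obtained non-constant bounded elements of $\HD^q$ for $q>dp/(d-2p)$; see also \cite[Theorem 5]{GournayLamp}. This answers Question \ref{q:pansu} up to a loss in the exponent. At the end of the introduction of \cite{Gournay2015}, he proposed that $p<d/2$ can be relaxed to $p<d$. The restriction $d>2p$ is still present in the recent work \cite[Theorem C]{GournayTransport}. Our first result shows that $p<d$ is the correct range.

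\begin{theorem}\label{thm:range}
Let $d>2$.
\begin{enumerate}
\item Suppose $G$ satisfies $\IS_d$ and $1\leq p<d$. For every $f\in\D^p$, there is a unique harmonic function $\Ext f$ with $f-\Ext f\in c_0$. The map $\Ext$ induces a linear injection of $\Hp(G)$ into the harmonic functions modulo constants. If $\Hp(G)\neq0$, then $G$ carries a non-constant bounded harmonic function.
\item There is a graph satisfying $\IS_d$ such that $\Hp(G)\neq0$ for every $p\geq d$, while every bounded harmonic function is constant.
\end{enumerate}
\end{theorem}

The assumption $d>2$ cannot be dropped. Two copies of $\Z^2$ joined by an edge form a recurrent graph that satisfies $\IS_2$ and has $\Hp\neq0$ for $p<2$.

We next ask how integrable the gradient of $\Ext f$ can be made. Write $a\wedge b$ and $a\vee b$ for the minimum and the maximum.

\begin{definition}
For $d>2$ and $1<p<d$, let $q_d(p)$ be the unique solution $q>1$ of
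\begin{equation}\label{eq:exponent}
\frac{q-1}{d-(q\wedge2)}=\frac{p-1}{d-(p\vee2)}.
\end{equation}
Explicitly,
\[
q_d(p)=\frac{dp-2}{d+p-3}\quad\text{if }p\leq2,\qquad
q_d(p)=1+\frac{(p-1)(d-2)}{d-p}\quad\text{if }p\geq2.
\]
\end{definition}

We have $q_d(2)=2$ and $q_d(p)>p$ for $p\neq2$. Moreover, $q_d(p)\to p$ as $d\to\infty$.

\begin{theorem}\label{thm:exponent}
Let $d>2$, $1<p<d$ and $1\leq q<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every graph satisfying $\IS_d$ with $\Hp(G)\neq0$ carries a non-constant function in $\HD^q$.
\item[(b)] On every graph satisfying $\IS_d$, the functions $f\in\D^p$ for which $\Ext f$ is a bounded element of $\HD^q$ are dense in $\D^p$.
\item[(c)] $q\geq q_d(p)$ and $q>d/(d-1)$.
\end{enumerate}
\end{theorem}

The second inequality in (c) matters only when $p\leq1+1/d$. For all other $p$, the endpoint $q=q_d(p)$ is attained. The proof that (c) implies (b) starts by reparametrizing the values of $f$, so that its energy is not concentrated near any level. We then apply the Sobolev inequality separately in each thin slab between two levels.

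The loss in the exponent becomes arbitrarily small as $d$ grows. Nevertheless, no isoperimetric inequality short of non-amenability removes it.

\begin{theorem}\label{thm:pansu}
Let $1<p<\infty$ with $p\neq2$, and let $\Phi$ be any sublinear profile. There is a graph of degree at most $11$ satisfying $\IS_\Phi$ such that $\Hp(G)\neq0$ and every function in $\HD^p$ is constant.
\end{theorem}

The profile $\Phi(t)=t/\log(e+t)$ gives $\IS_d$ for every $d$. Hence the answer to Question \ref{q:pansu} is negative for every $p\neq2$. For $p=2$, it is positive by the Royden decomposition.

Finally, we combine Theorem \ref{thm:range} with the work of Benjamini and Schramm \cite{BS2013}. A graph is \emph{sphere packed} in $\R^n$ if it is the tangency graph of a family of round balls with disjoint interiors.

\begin{corollary}\label{cor:packing}
Let $n\geq2$. If $G$ is sphere packed in $\R^n$ and satisfies $\IS_d$ for some $d>n$, then $G$ carries a non-constant bounded harmonic function.
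\end{corollary}

The lattice $\Z^n$ shows that $d=n$ is not enough. For $n=2$, transience already suffices \cite{BS1996}. For $n\geq3$, the theorem of Gournay gives the conclusion when $d>2n$.

\subsection{Further related work}

\noindent\textbf{Elliptic estimates with rough coefficients.}
The proof of Theorem \ref{thm:range}(1) is a discrete form of a classical estimate of Stampacchia \cite{Stampacchia}, obtained with the power test functions of Moser \cite{Moser}. It replaces the heat kernel estimates of \cite{Gournay2015}. For $p<2$, we test against truncations, as Boccardo and Gallou\"et \cite{BG} did for equations with measure data. The failure of $L^p$ gradient bounds for rough coefficients goes back to Meyers \cite{Meyers}. Theorem \ref{thm:pansu} requires more than the failure of a bound, since every non-constant harmonic function has to be excluded.

\noindent\textbf{Expanders and the Liouville property.}
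Benjamini and Kozma \cite{BK} placed an expander on each level of a binary tree and obtained a non-amenable graph whose bounded harmonic functions are constant. We use their device to turn weighted networks into graphs of bounded degree. Their graph is a building block of our examples.

\noindent\textbf{Groups.}
Gromov \cite[\S8.A$_1$]{Gromov} asked whether the reduced $\ell^p$-cohomology of an amenable group vanishes, and this question motivates \cite{Gournay2015,GournayTransport}. We do not address it. Our examples are not Cayley graphs, and they show that a positive answer to Question \ref{q:pansu} for groups has to use more than isoperimetry.

\section{Background}

We write $X\lesssim Y$ if $X\leq CY$, where $C$ depends only on the exponents, the degree bound, the profile and the isoperimetric constant. For $U>0$, let $T_U(t):=(-U)\vee(t\wedge U)$. If $\bar f(e)$ denotes the mean of $f$ over the two endpoints of $e$, then
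\begin{equation}\label{eq:product}
\nabla(fg)=\bar f\,\nabla g+\bar g\,\nabla f.
\end{equation}
By the maximum principle, a harmonic function in $c_0$ vanishes. The same is true on a connected network with positive conductances.

\subsection{Sobolev inequalities}

The inequality $\IS_d$ implies that for $1\leq s<d$ and finitely supported $v$,
\begin{equation}\label{eq:sobolev}
\|v\|_{s^*}\lesssim\|\nabla v\|_s,\qquad s^*:=\frac{ds}{d-s}.
\end{equation}
The case $s=1$ is the co-area formula \cite[\S4]{Woess}. The general case follows by applying it to $|v|^{s(d-1)/(d-s)}$ and using H\"older's inequality. The next lemma is well known; compare \cite[\S3.1]{Gournay2015}.

\begin{lemma}\label{lem:D0}
If $G$ satisfies $\IS_d$ and $1\leq p<d$, then $\D^p_0=\D^p\cap c_0$.
\end{lemma}
\begin{proof}
Convergence in $\D^p$ implies pointwise convergence. Hence \eqref{eq:sobolev} and Fatou's lemma give $\D^p_0\subset\ell^{p^*}(V)\subset c_0$. Conversely, if $f\in\D^p\cap c_0$, then $f-T_\epsilon(f)$ has finite support. By dominated convergence, $T_\epsilon(f)\to0$ in $\D^p$ as $\epsilon\to0$.
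\end{proof}

\subsection{The Dirichlet problem on finite sets}

Let $f:V\to\R$ and let $\Omega\subset V$ be finite. There is a unique function $u=u_\Omega$ supported in $\Omega$ such that
\begin{equation}\label{eq:weak}
\sum_{e}(\nabla u-\nabla f)\,\nabla v=0\qquad\text{for every $v$ supported in $\Omega$.}
\end{equation}
The function $f-u$ is harmonic in $\Omega$ and equals $f$ outside, so its values lie between $\inf f$ and $\sup f$. For each edge $e$, we choose an endpoint $x_e$ at which $|u|$ is largest, and we put $u^*(e):=|u(x_e)|$.

\begin{lemma}\label{lem:cacc}
For every $\gamma\geq0$,
\[
\sum_e(u^*)^\gamma|\nabla u|^2\leq4(\gamma+1)^2\sum_e(u^*)^\gamma|\nabla f|^2.
\]
\end{lemma}
\begin{proof}
Let $v=|u|^\gamma u$. On each edge, $\nabla v$ has the sign of $\nabla u$ and
\[
\tfrac12(u^*)^\gamma|\nabla u|\leq|\nabla v|\leq(\gamma+1)(u^*)^\gamma|\nabla u|.
\]
The claim follows from \eqref{eq:weak} and the Cauchy--Schwarz inequality.
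\end{proof}

\subsection{Expanders}

There is a constant $\beta>0$ and, for each $n\in\{1,2,4,\dots\}$, a connected graph $X_n$ with $n$ vertices and degree at most $3$ such that
\begin{equation}\label{eq:expander}
|\partial A|\geq\beta|A|\ \text{ if }|A|\leq n/2,\qquad
\|\nabla v\|_2^2\geq\beta\|v\|_2^2\ \text{ if $v$ has mean zero.}
\end{equation}
For large $n$, random cubic graphs satisfy the first inequality \cite{Bollobas}, and the second follows by Cheeger's inequality \cite{HLW}. For the finitely many remaining $n$, any connected graph of degree at most $3$ will do.

\section{Projection to the space of harmonic functions}

In this section, $G$ satisfies $\IS_d$ with $d>2$. We construct $\Ext$ from a bound on $u_\Omega$ that does not depend on $\Omega$.

\begin{proposition}\label{prop:stamp}
If $2\leq p<d$ and $f\in\D^p$, then $\|u_\Omega\|_{p^*}\lesssim\|\nabla f\|_p$.
\end{proposition}
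\begin{proof}
Put $\gamma=d(p-2)/(d-p)$, so that
\[
\Big(\frac\gamma2+1\Big)2^*=p^*,\qquad\gamma=\Big(1-\frac2p\Big)p^*.
\]
We apply \eqref{eq:sobolev} with $s=2$ to $|u|^{\gamma/2}u$, then Lemma \ref{lem:cacc}, then H\"older's inequality:
\[
\|u\|_{p^*}^{\gamma+2}\lesssim\sum_e(u^*)^\gamma|\nabla u|^2\lesssim\sum_e(u^*)^\gamma|\nabla f|^2\lesssim\|u\|_{p^*}^{\gamma}\,\|\nabla f\|_p^2.
\]
Since $u$ has finite support, we may divide by $\|u\|_{p^*}^\gamma$ unless $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(1)]
Let $f\in\D^p$ and $r=p\vee2$. Then $f\in\D^r$ and $r<d$. Along an exhaustion of $V$ by finite sets $\Omega$, Proposition \ref{prop:stamp} gives a subsequence of $u_\Omega$ converging pointwise to some $u\in\ell^{r^*}(V)\subset c_0$. The function $\Ext f:=f-u$ is harmonic. The maximum principle shows that it is unique. It follows that $\Ext$ is linear and that
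\begin{equation}\label{eq:limit}
u_\Omega\to f-\Ext f\ \text{ pointwise},\qquad\inf f\leq\Ext f\leq\sup f.
\end{equation}

By uniqueness, $\Ext f$ equals a constant $a$ if and only if $f-a\in c_0$. By Lemma \ref{lem:D0}, this is equivalent to $f-a\in\D^p_0$. Hence $\Ext$ induces the claimed injection.

Finally, suppose $f\notin\D^p_0+\R$. As in \cite{HS}, the truncations $T_U(f)$ converge to $f$ in $\D^p$ as $U\to\infty$. Since $\D^p_0+\R$ is closed, some truncation lies outside it. Its image under $\Ext$ is bounded and non-constant.
\end{proof}

If $P$ is the transition operator of the simple random walk, then $P^nu\to0$ pointwise for $u\in c_0$. Thus $\Ext f=\lim P^nf$, and $\Ext$ extends the boundary value map of \cite{Gournay2015}.

\begin{proof}[Proof of Corollary \ref{cor:packing}]
Benjamini and Schramm \cite[Theorem 3]{BS2013} proved the following. Suppose a graph of bounded degree is sphere packed in $\R^n$, and $\|\nabla v\|_n$ is bounded away from zero over finitely supported $v$ with $v(o)=1$. Then there is a non-constant $f\in\D^n$ such that
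\[
\sum_e|\nabla f|^{n-2}\,\nabla f\,\nabla v=0
\]
for all finitely supported $v$. Their hypothesis holds here by \eqref{eq:sobolev}, since $n<d$. The identity extends to all $v\in\D^n_0+\R$ and fails for $v=f$. Hence $f$ has a non-zero class, and Theorem \ref{thm:range}(1) applies with $p=n$.
\end{proof}

\section{Balanced functions and the gradient of $\Ext f$}

The goal of this section is to show that (c) implies (b) in Theorem \ref{thm:exponent}. We assume $\IS_d$ with $d>2$ and $1<p<d$. For $p>2$, the proof of Proposition \ref{prop:stamp} already bounds $\nabla u_\Omega$ in $\ell^{p(d-2)/(d-p)}$. This exponent is larger than $q_d(p)$. To lower it, we restrict to a dense class of functions.

\subsection{Density of balanced functions}

\begin{definition}
A function $g\in\D^p$ is $\lambda$-balanced if for every compact interval $J\subset\R$,
\[
\sum_{e=xy:\ g(x),\,g(y)\in J}|\nabla g(e)|^p\leq\lambda|J|.
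\]
It is balanced if this holds for some $\lambda>0$.
\end{definition}

\begin{lemma}\label{lem:dense}
Bounded balanced functions are dense in $\D^p$.
\end{lemma}
\begin{proof}
Let $f\in\D^p$, and let $I_e$ be the interval between the values of $f$ at the endpoints of $e$. The function
\[
w:=\sum_e|\nabla f(e)|^{p-1}\,\mathbf 1_{I_e}
\]
has integral $\|\nabla f\|_p^p$, so it is finite almost everywhere. Put
\[
K:=\{t\in[-\lambda,\lambda]\mid w(t)\leq\lambda\},\qquad\xi(t):=\int_0^t\mathbf 1_K,\qquad g:=\xi\circ f.
\]
Then $g$ is bounded and $|\nabla g(e)|=|I_e\cap K|\leq|\nabla f(e)|$. As $\lambda\to\infty$, we have $g\to f$ pointwise, and hence in $\D^p$ by dominated convergence.

If both values of $g$ on $e$ lie in $J$, then $I_e\subset\xi^{-1}(J)$, because $\xi$ is monotone. The sum of $|\nabla g|^p$ over these edges is therefore at most
\[
\sum_e|\nabla f(e)|^{p-1}\,|I_e\cap K\cap\xi^{-1}(J)|=\int_{K\cap\xi^{-1}(J)}w\leq\lambda\,|K\cap\xi^{-1}(J)|\leq\lambda|J|.\qedhere
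\]
\end{proof}

If $g$ is $\lambda$-balanced, then $\lambda^{-1/(p-1)}g$ is $1$-balanced. In the next two subsections, we fix a $1$-balanced function $g$ and a finite set $\Omega$, and we let $u$ solve \eqref{eq:weak} with $f=g$. Applying the definition to the interval spanned by one edge gives $|\nabla g|\leq1$. We put $q=q_d(p)$ and
\[
\rho:=\frac{q-1}{p-1}=\frac{d-(q\wedge2)}{d-(p\vee2)},
\]
so that $\rho>1$ when $p\neq2$.

For $U>0$ and $j\in\Z$, consider the slab
\[
V_{U,j}:=\{x\in V\mid jU\leq g(x)<(j+1)U\}.
\]
Let $E_{U,j}$ be the set of edges with an endpoint in $V_{U,j}$, and let $E^*_{U,j}$ be the union of $E_{U,j-1}$, $E_{U,j}$ and $E_{U,j+1}$. For fixed $U$, an edge lies in at most two of the sets $E_{U,j}$. Since $g$ is $1$-balanced,
\begin{equation}\label{eq:slab}
\sum_{e\in E_{U,j},\ |\nabla g(e)|\leq U}|\nabla g(e)|^p\leq3U.
\end{equation}
We use the cut-off function
\[
\psi_{U,j}:=\Big(1-\frac1U\dist\big(g,[jU,(j+1)U]\big)\Big)_+.
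\]
It equals $1$ on $V_{U,j}$, it vanishes at both endpoints of every edge outside $E^*_{U,j}$, and it satisfies $|\nabla\psi_{U,j}|\leq1\wedge(|\nabla g|/U)$.

\subsection{Exponents above two}

\begin{proposition}\label{prop:above}
If $2<p<d$, then $\|\nabla u\|_q^q\lesssim\|\nabla g\|_p^p$.
\end{proposition}
\begin{proof}
Put $\gamma=q-2>0$ and
\[
\mathcal A:=\sum_e(u^*)^\gamma|\nabla g|^2<\infty.
\]
Since $|\nabla u|\leq2u^*$, Lemma \ref{lem:cacc} gives $\|\nabla u\|_q^q\lesssim\mathcal A$. It thus suffices to bound $\mathcal A$. For $U\in2^{\Z}$ and $j\in\Z$, define
\[
S_{U,j}:=\{x\in V_{U,j}\mid U\leq|u(x)|<2U\},\qquad X:=\sum_{U,j}U^q|S_{U,j}|^{1-2/d}.
\]

We first claim that $X\lesssim\mathcal A$. The function
\[
v:=\psi_{U,j}\cdot\big(1\wedge(2|u|/U-1)_+\big)
\]
has finite support and equals $1$ on $S_{U,j}$. By \eqref{eq:sobolev}, we have $|S_{U,j}|^{1-2/d}\lesssim\|\nabla v\|_2^2$. Furthermore, $|\nabla v|\leq(2|\nabla u|+|\nabla g|)/U$, and $\nabla v(e)=0$ unless $e\in E^*_{U,j}$ and $U<2u^*(e)$. For fixed $e$ and $U$, at most six indices $j$ contribute. Hence
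\[
X\lesssim\sum_e\big(|\nabla u|^2+|\nabla g|^2\big)\sum_{U<2u^*(e)}U^\gamma\lesssim\sum_e(u^*)^\gamma\big(|\nabla u|^2+|\nabla g|^2\big)\lesssim\mathcal A,
\]
where the last step is Lemma \ref{lem:cacc}.

Next, we bound $\mathcal A$ in terms of $X$. For an edge with $u^*(e)>0$, the vertex $x_e$ lies in exactly one set $S_{U,j}$. If $|\nabla g(e)|>U$, then
\[
(u^*)^\gamma|\nabla g|^2\leq2^\gamma|\nabla g|^q\leq2^\gamma|\nabla g|^p.
\]
Let $a_{U,j}$ be the sum of $|\nabla g|^p$ over the remaining edges with $x_e\in S_{U,j}$. Then $\sum a_{U,j}\leq\|\nabla g\|_p^p$, and $a_{U,j}\leq3U$ by \eqref{eq:slab}. The number of these edges is $\lesssim|S_{U,j}|$. By H\"older's inequality, their contribution to $\mathcal A$ is at most a constant times
\[
U^\gamma a_{U,j}^{2/p}|S_{U,j}|^{1-2/p}
=\big(U^q|S_{U,j}|^{1-2/d}\big)^\theta\big(U^{1-\rho}a_{U,j}^\rho\big)^{1-\theta},
\qquad\theta:=1-\frac2{p\rho}\in(0,1).
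\]
The equality uses $\theta(1-2/d)=1-2/p$ and $q-1+\rho=p\rho$. Since $U^{1-\rho}a_{U,j}^\rho\leq3^{\rho-1}a_{U,j}$, summing over $U$ and $j$ with H\"older's inequality yields
\[
\mathcal A\lesssim\|\nabla g\|_p^p+X^\theta\|\nabla g\|_p^{p(1-\theta)}\lesssim\|\nabla g\|_p^p+\mathcal A^\theta\|\nabla g\|_p^{p(1-\theta)}.
\]
As $\mathcal A$ is finite, Young's inequality gives $\mathcal A\lesssim\|\nabla g\|_p^p$.
\end{proof}

\subsection{Exponents below two}

Suppose now that $1+1/d<p<2$. Then $d/(d-1)<q<2$, and
\begin{equation}\label{eq:alpha}
\alpha:=q-\rho=\frac{q(d-1)-d}{d-2}\quad\text{satisfies}\quad0<\alpha<\rho.
\end{equation}
Here we have to prevent the current $\nabla u$ from concentrating in a single slab, and we do so by comparing two scales. Let $E_\Omega$ be the finite set of edges meeting $\Omega$. Define non-negative functions on the edges by
\[
\varphi_U:=\frac1U\,\nabla u\cdot\nabla T_U(u),\qquad\sigma_U:=|\nabla g|\wedge\frac{|\nabla g|^2}U,
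\]
and put
\[
Y_{U,j}:=\sum_{e\in E_{U,j}\cap E_\Omega}(\varphi_U+\sigma_U),\qquad
z_{U,j}:=\frac1U\sum_{e\in E_{U,j},\ |\nabla g(e)|\leq U}|\nabla g|^2.
\]
We write $Y^*_{U,j}=Y_{U,j-1}+Y_{U,j}+Y_{U,j+1}$, and likewise $z^*_{U,j}$.

\begin{lemma}\label{lem:scales}
There is an absolute constant $C_0$ such that for every integer $N\geq2$, every $U>0$ and every $j\in\Z$,
\[
\sum_{i=jN}^{jN+N-1}Y_{U/N,\,i}\leq C_0\big(Y^*_{U,j}+Nz^*_{U,j}\big).
\]
\end{lemma}
\begin{proof}
Write $W=U/N$ and $\psi=\psi_{U,j}$. The slabs $V_{W,i}$ appearing on the left partition $V_{U,j}$, and $\bar\psi\geq1/2$ on $E_{U,j}$. Hence the left-hand side is at most $4\sum_{E_\Omega}\bar\psi\,(\varphi_W+\sigma_W)$. We have $\sigma_W=\sigma_U$ where $|\nabla g|>U$, and $\sigma_W\leq N|\nabla g|^2/U$ everywhere. Thus
\begin{equation}\label{eq:sigma}
\sum_{E^*_{U,j}\cap E_\Omega}\sigma_W\leq Y^*_{U,j}+Nz^*_{U,j}.
\end{equation}

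To estimate $\varphi_W$, consider
\[
\tau:=\frac{T_W(u)}{W}-\frac{T_{U/2}(u)}{U/2}.
\]
It is supported in $\Omega$, it satisfies $|\tau|\leq1$, and it vanishes where $|u|\geq U/2$. Moreover, $\nabla u\,\nabla\tau=\varphi_W-\varphi_{U/2}$. Testing \eqref{eq:weak} with $v=\psi\tau$ and using \eqref{eq:product}, we get
\begin{equation}\label{eq:tested}
\sum\bar\psi\,\varphi_W\leq\sum\bar\psi\,\big(\varphi_{U/2}+|\nabla g|\,|\nabla\tau|\big)+\sum|\bar\tau|\,|\nabla\psi|\,\big(|\nabla u|+|\nabla g|\big).
\end{equation}
All terms vanish outside $E^*_{U,j}\cap E_\Omega$. We bound them edge by edge, using $\varphi_{U/2}\leq2\varphi_U$ and $\sigma_{U/2}\leq2\sigma_U$.

First, for every $R>0$,
\[
\frac1R|\nabla g|\,|\nabla T_R(u)|\leq\frac12\varphi_R+2\sigma_R.
\]
This is clear if $|\nabla g|\leq|\nabla u|/2$. Otherwise it follows from $|\nabla T_R(u)|\leq2(|\nabla g|\wedge R)$. Taking $R=W$ and $R=U/2$ gives
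\[
|\nabla g|\,|\nabla\tau|\leq\tfrac12\varphi_W+2\sigma_W+\varphi_U+4\sigma_U.
\]
Second, $|\nabla g|\,|\nabla\psi|\leq\sigma_U$. Third, if $\bar\tau(e)\neq0$, then $|u|<U/2$ at an endpoint of $e$, so that $|\nabla T_U(u)|\geq|\nabla u|\wedge(U/2)$. Distinguishing which of $|\nabla u|$ and $|\nabla g|$ is larger, we find on such an edge that
\[
|\nabla u|\,|\nabla\psi|\leq\Big(|\nabla u|\wedge\frac{|\nabla u|^2}U\Big)+\sigma_U\leq2\varphi_U+\sigma_U.
\]
Substituting these bounds into \eqref{eq:tested} yields
\[
\frac12\sum\bar\psi\,\varphi_W\leq\sum_{E^*_{U,j}\cap E_\Omega}(5\varphi_U+6\sigma_U+2\sigma_W).
\]
Together with \eqref{eq:sigma}, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:below}
If $1+1/d<p<2$, then $\|\nabla u\|_q^q\lesssim\|\nabla g\|_p^p$.
\end{proposition}
\begin{proof}
Since $\rho>1$, Lemma \ref{lem:scales} gives a constant $C_1$, depending only on $\rho$, such that
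\begin{equation}\label{eq:recursion}
\sum_iY_{U/N,\,i}^\rho\leq C_1\sum_j\big(Y_{U,j}^\rho+N^\rho z_{U,j}^\rho\big).
\end{equation}
Fix $N\geq2$ with $C_1N^{-\alpha}\leq1/2$, let $U$ range over the integer powers of $N$, and put
\[
Z:=\sum_{U,j}U^\alpha Y_{U,j}^\rho.
\]
Because $E_\Omega$ is finite, $\sum_jY_{U,j}\leq C(u,g,\Omega)\,(1\wedge U^{-1})$. Hence $Z<\infty$ by \eqref{eq:alpha}. Multiplying \eqref{eq:recursion} by $(U/N)^\alpha$, summing over $U$ and absorbing $Z/2$, we obtain $Z\lesssim\sum U^\alpha z_{U,j}^\rho$.

By \eqref{eq:slab}, we have $z_{U,j}\leq3U^{2-p}$. Since $\alpha+(2-p)(\rho-1)=p-1$, it follows that
\begin{equation}\label{eq:Z}
Z\lesssim\sum_{U,j}U^{p-1}z_{U,j}\leq2\sum_{e:\,\nabla g(e)\neq0}|\nabla g(e)|^2\sum_{U\geq|\nabla g(e)|}U^{p-2}\lesssim\|\nabla g\|_p^p.
\end{equation}

It remains to bound $\nabla u$ by $Z$. Let $S_{U,j}:=\{x\in V_{U,j}\mid U/N<|u(x)|\leq U\}$. The function $v=\psi_{U,j}\,T_U(u)$ satisfies $|v|>U/N$ on $S_{U,j}$. Its gradient is supported in $E^*_{U,j}\cap E_\Omega$, and
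\[
|\nabla v|^2\leq2|\nabla T_U(u)|^2+2(U\wedge|\nabla g|)^2\leq2U(\varphi_U+\sigma_U).
\]
Hence \eqref{eq:sobolev} gives $|S_{U,j}|^{1-2/d}\lesssim Y^*_{U,j}/U$. If $x_e\in S_{U,j}$, then $|u|\leq U$ at both endpoints of $e$, and so $|\nabla u(e)|^2=U\varphi_U(e)$. By H\"older's inequality,
\[
\sum_{e:\ x_e\in S_{U,j}}|\nabla u|^q\lesssim(UY^*_{U,j})^{q/2}\,|S_{U,j}|^{1-q/2}\lesssim U^q\Big(\frac{Y^*_{U,j}}U\Big)^\rho=U^\alpha(Y^*_{U,j})^\rho.
\]
Here we used $\frac q2+(1-\frac q2)\frac d{d-2}=\frac{d-q}{d-2}=\rho$. Every edge with $\nabla u\neq0$ occurs for some pair $(U,j)$. Thus $\|\nabla u\|_q^q\lesssim Z$, and \eqref{eq:Z} completes the proof.
\end{proof}

\begin{proof}[Proof that (c) implies (b) in Theorem \ref{thm:exponent}]
Let $q$ satisfy (c). By Lemma \ref{lem:dense}, scaling and \eqref{eq:limit}, it suffices to show that $\nabla\Ext g\in\ell^q(E)$ for every $1$-balanced $g$.

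If $p>1+1/d$, the norms $\|\nabla u_\Omega\|_{q_d(p)}$ are bounded independently of $\Omega$. This follows from Propositions \ref{prop:above} and \ref{prop:below}, and from Lemma \ref{lem:cacc} with $\gamma=0$ when $p=2$. By \eqref{eq:limit} and Fatou's lemma, $\nabla(g-\Ext g)\in\ell^{q_d(p)}(E)$. Since $p\leq q_d(p)\leq q$, the claim follows.

If $p\leq1+1/d$, we use that $q_d$ is continuous with $q_d(1+1/d)=d/(d-1)<q$. Choose $\tilde p\in(1+1/d,2)$ with $q_d(\tilde p)\leq q$. As $|\nabla g|\leq1$, the function $g$ is also $1$-balanced for the exponent $\tilde p$, and the previous case applies.
\end{proof}

\section{Graphs built from weighted networks}

We turn to the examples. We first reduce their construction to that of networks made of weighted paths, on which harmonic functions can be computed by Ohm's law.

\subsection{Blowing up a network}

\begin{definition}
A network is an infinite connected graph $B$ of degree at most $4$, together with weights $\mu:B\to\{1,2,4,\dots\}$ such that adjacent weights differ by a factor of at most $2$. An edge $bb'$ has conductance $c(bb'):=\mu(b)\vee\mu(b')$. The $q$-energy of a function $h$ on $B$ is
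\[
\En_q(h):=\sum_ec(e)|\nabla h(e)|^q.
\]
We call $h$ harmonic if $\sum_{b'\sim b}c(bb')(h(b')-h(b))=0$ for every $b$.
\end{definition}

The \emph{blow-up} $\widehat B$ is the following graph. Over each $b\in B$, take a copy of $X_{\mu(b)}$, called the fibre, with vertices $(b,i)$ for $i\in\Z/\mu(b)\Z$. For each edge $bb'$ with $\mu(b')\geq\mu(b)$, join $(b',i)$ to $(b,i\bmod\mu(b))$. There are $c(bb')$ edges between the fibres over adjacent vertices $b$ and $b'$. Each vertex over $b$ has exactly $k_{bb'}:=c(bb')/\mu(b)\in\{1,2\}$ neighbours over $b'$. In particular, $\widehat B$ has degree at most $11$, and the lift $\hat h$ of a function $h$ on $B$ satisfies $\|\nabla\hat h\|_q^q=\En_q(h)$.

An \emph{exponential ray} is a path $r(0),r(1),\dots$ in $B$ with $\mu(r(i))=2^i$. If $h$ has finite $q$-energy $\En_q(h;r)$ on such a ray, then its increment on the edge $r(i)r(i+1)$ is at most $(2^{-i}\En_q(h;r))^{1/q}$. Hence $h$ has a limit $h(r(\infty))$ along the ray, and
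\begin{equation}\label{eq:ray}
2^i\,|h(r(i))-h(r(\infty))|^q\lesssim\En_q(h;r).
\end{equation}
For a finite set $S\subset B$, considering the last vertex of $S$ on the ray gives
\begin{equation}\label{eq:rayiso}
\mu(S\cap r)\leq c(\partial S\cap r).
\end{equation}
Here $\mu$ and $c$ are extended additively to sets of vertices and of edges.

\begin{lemma}\label{lem:blowup}
Let $B$ be a network.
\begin{enumerate}
\item If $\Phi$ is a profile and $\Phi(\mu(S))\leq C\,c(\partial S)$ for all finite $S\subset B$, then $\widehat B$ satisfies $\IS_\Phi$.
\item Every harmonic function on $\widehat B$ with bounded gradient is the lift of a harmonic function on $B$.
\item If some function of finite $p$-energy has different limits along two exponential rays, then $\Hp(\widehat B)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $A\subset\widehat B$ be finite. Let $S$ consist of those $b$ for which $A$ contains more than half of the fibre, and let $A'$ be the union of the fibres over $S$. By \eqref{eq:expander}, we have $|A\triangle A'|\leq|\partial A|/\beta$. Hence
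\[
c(\partial S)=|\partial A'|\leq|\partial A|+11|A\triangle A'|\lesssim|\partial A|.
\]
Since a profile is subadditive,
\[
\Phi(|A|)\leq\Phi(\mu(S))+\Phi(1)|A\triangle A'|\lesssim(C+1)|\partial A|.
\]

(2) Let $h$ be such a function, and give each fibre the uniform probability measure. Let $h_b$ be the restriction of $h$ to the fibre over $b$, and let $\nu(b)$ be its standard deviation. By \eqref{eq:expander}, the function $\nu$ is bounded. On the fibre over $b$, the Laplace equation reads
\[
\mathcal L_bh_b+\sum_{b'\sim b}k_{bb'}\,(h_b-A_{bb'}h_{b'})=0.
\]
Here $\mathcal L_b$ is the non-negative Laplacian of the fibre, and $A_{bb'}$ averages over the neighbours above $b'$. The operator $A_{bb'}$ preserves constants, and it is an $L^2$-contraction by Jensen's inequality. We take the inner product with $h_b$ minus its mean and use \eqref{eq:expander}. With $k_b=\sum_{b'}k_{bb'}\leq8$, this gives
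\[
(\beta+k_b)\,\nu(b)^2\leq k_b\,\nu(b)\sup\nu.
\]
Thus $\sup\nu\leq\frac8{8+\beta}\sup\nu$, and so $\nu=0$. Therefore $h$ is constant on fibres, and its Laplace equation becomes that of $B$.

(3) For $v\in\D^p(\widehat B)$, let $v^\flat$ be the function on $B$ given by the fibre means. Jensen's inequality gives $\En_p(v^\flat)\leq\|\nabla v\|_p^p$. If $r$ and $r'$ are the two rays, then \eqref{eq:ray} shows that
\[
v\mapsto v^\flat(r(\infty))-v^\flat(r'(\infty))
\]
is a continuous linear functional on $\D^p(\widehat B)$. It vanishes on constants and on finitely supported functions. It does not vanish on the lift of the given function.
\end{proof}

\subsection{Two networks with polynomial rays}

Fix $d>2$ and put
\[
a_i:=2^{\lfloor(d-1)\log_2(i+i_0)\rfloor}\qquad(i\geq0),
\]
where the integer $i_0$ is so large that $a_{i+1}\leq2a_i$ for all $i$. Then $a_i$ is comparable to $(i+1)^{d-1}$. A \emph{polynomial ray} is a path $r$ with weights $a_0,a_1,\dots$. Considering again the last vertex of a finite set $S$ on the ray, we have
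\begin{equation}\label{eq:polyiso}
\mu(S\cap r)^{1-1/d}\lesssim c(\partial S\cap r).
\end{equation}

\begin{proposition}\label{prop:cone}
There is a graph satisfying $\IS_d$ such that $\Hp\neq0$ for $1\leq p<d$ and every function in $\HD^{d/(d-1)}$ is constant.
\end{proposition}
\begin{proof}
Let $B=\Z$ with $\mu(i)=a_{|i|}$. By \eqref{eq:polyiso} and Lemma \ref{lem:blowup}(1), the graph $\widehat B$ satisfies $\IS_d$. The lift of $\mathbf 1_{\{i>0\}}$ has finitely supported gradient and is not in $c_0+\R$. By Lemma \ref{lem:D0}, its class is non-zero.

A harmonic function on $B$ has a constant current $I=c\,\nabla h$. For $q=d/(d-1)$, its energy is $|I|^q\sum_ec(e)^{-1/(d-1)}$, which is infinite unless $I=0$. We conclude by Lemma \ref{lem:blowup}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(2)]
Take two exponential rays $r_0,r_1$ and one polynomial ray $r_*$, pairwise disjoint. Choose $i_1<i_2<\cdots$ so that
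\[
a_{i_n}>2^n,\qquad\sum_{i\geq i_n}\frac1{a_i}\leq4^{-n},\qquad\sum_{i_n<i\leq i_{n+1}}a_i^{-1/(d-1)}\geq2^n.
\]
This is possible because $\sum a_i^{-1}$ converges and $\sum a_i^{-1/(d-1)}$ diverges. Let $t_n\in\{0,1\}$ be the parity of $n$. Join $r_{t_n}(n)$ to $r_*(i_n)$ by a new path, the $n$-th link, along which the weight doubles at each step. Its resistance $R_n=\sum1/c(e)$ lies in $[2^{-n-1},2^{-n}]$. Let $B$ be the resulting network.

\emph{Isoperimetry.} Let $S\subset B$ be finite, and let $J$ be a maximal interval of $S$ among the interior vertices of a link. Then $\mu(J)$ is at most the conductance of the edge that leaves $J$ towards $r_*$. This edge either lies in $\partial S$, or ends at a vertex of $S\cap r_*$ whose weight equals its conductance. With \eqref{eq:rayiso} and \eqref{eq:polyiso}, we obtain
\[
\mu(S)\lesssim c(\partial S)+\mu(S\cap r_*)\lesssim c(\partial S)^{d/(d-1)}.
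\]
Hence $\widehat B$ satisfies $\IS_d$.

\emph{Cohomology.} Let $f=t$ on $r_t$ and on the links starting from $r_t$, for $t=0,1$. On $r_*$, let $f$ be constant up to $r_*(i_1)$. Between $r_*(i_n)$ and $r_*(i_{n+1})$, interpolate monotonically with increments proportional to $c(e)^{-1/(d-1)}$. The $d$-energy of this segment is
\[
\Big(\sum_{i_n<i\leq i_{n+1}}a_i^{-1/(d-1)}\Big)^{1-d}\leq2^{-n}.
\]
As $|\nabla f|\leq1$, we have $\En_p(f)<\infty$ for every $p\geq d$, and Lemma \ref{lem:blowup}(3) applies.

\emph{Bounded harmonic functions.} By Lemma \ref{lem:blowup}(2), it suffices to consider a harmonic function $h$ on $B$ with $|h|\leq1$. The current through the $n$-th link is at most $2^{n+2}$ in absolute value. By Kirchhoff's law, the current along $r_*$ between $r_*(i_n)$ and $r_*(i_{n+1})$ is at most $2^{n+3}$. The total variation of $h$ on $r_*$ is thus at most $\sum2^{n+3}4^{-n}<\infty$. After subtracting a constant, we may assume that $h\to0$ along $r_*$.

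Let $\Lambda$ be the upper limit of $|h|$ at infinity on $r_0\cup r_1$. The value of $h$ at $r_{t_n}(n)$ is the weighted mean of its values at $r_{t_n}(n-1)$, $r_{t_n}(n+1)$ and $r_*(i_n)$, with weights $2^n$, $2^{n+1}$ and $1/R_n\geq2^n$. Hence
\[
|h(r_{t_n}(n))|\leq\tfrac34\Lambda+o(1).
\]
For $n\geq2$, the value at $r_{1-t_n}(n)$ is a weighted mean of two values of this kind. It follows that $\Lambda\leq\frac34\Lambda$, so $\Lambda=0$. Since $h$ is monotone on each link, we get $h\in c_0$, and therefore $h=0$.
\end{proof}

\section{Non-zero cohomology without harmonic functions of finite energy}

In this section, we prove Theorem \ref{thm:pansu} and complete the proof of Theorem \ref{thm:exponent}. The network consists of one exponential ray for each dyadic point of $[0,1]$, joined by links at all scales. Each link is a long path in series with a bottleneck. A function can cross a link using whichever part is cheaper, but a harmonic function has to send the same current through both.

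\begin{definition}\label{def:network}
For $k\geq1$, let $L_k=2^k$. Let $M_k$ and $n_k$ be powers of two, with $M_k$ non-decreasing and $n_k\to\infty$. Put $m_k=L_kM_k$ and
\[
\mathcal T_k:=\{j/n_k\mid0\leq j\leq n_k\},\qquad\mathcal T:=\bigcup_k\mathcal T_k.
\]
Take disjoint exponential rays $r_t$ for $t\in\mathcal T$. For each $k$ and each pair of consecutive points $s<t$ of $\mathcal T_k$, join the vertices of weight $m_k$ on $r_s$ and $r_t$ by a new path, called a $k$-link. Its successive weights, endpoints included, are
\[
\underbrace{m_k,\dots,m_k}_{L_k+1},\ \frac{m_k}2,\ \dots,\ 2M_k,\ M_k,\ 2M_k,\ \dots,\ \frac{m_k}2,\ m_k.
\]
We denote the resulting network by $B$.
\end{definition}

The numbers $m_k$ are distinct, so each vertex of a ray is an endpoint of at most two links. Each point of $\mathcal T$ lies in $\mathcal T_k$ for all large $k$. Thus $B$ is connected and has degree at most $4$.

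A $k$-link starts with $L_k$ edges of conductance $m_k$, which we call its flat part. These are followed by two strings of edges, each with conductances $m_k,m_k/2,\dots,2M_k$ in some order. Its resistance is therefore
\begin{equation}\label{eq:resistance}
\frac{L_k}{m_k}+\frac{2(L_k-1)}{m_k}\leq\frac3{M_k}.
\end{equation}
Given exponents $p>1$ and $q\geq1$, we put
\[
P_k:=M_kL_k^{2-(p\vee2)},\qquad Q_k:=M_kL_k^{2-(q\wedge2)}.
\]

\begin{lemma}\label{lem:iso}
If $\Phi$ is a profile with $\Phi(L_km_k)\leq m_k$ for all $k$, then $\widehat B$ satisfies $\IS_\Phi$.
\end{lemma}
\begin{proof}
Let $S\subset B$ be finite, and let $S_0$ be its intersection with the rays. By \eqref{eq:rayiso}, we have $\mu(S_0)\leq c(\partial S)$. The rest of $S$ is a union of maximal intervals $J$ of interior vertices of links. Let $b_J$ and $b'_J$ be the first and the last vertex of $J$. We claim that
\[
\Phi(\mu(J))\lesssim\mu(b_J)+\mu(b'_J).
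\]
Suppose $J$ lies in a $k$-link. If it contains a vertex of weight $m_k$, then $\mu(b_J)=m_k$ and $\mu(J)\leq(L_k+2)m_k\leq2L_km_k$. Hence $\Phi(\mu(J))\leq2m_k$. Otherwise, the weights along $J$ form at most two geometric progressions, and $\mu(J)\leq2(\mu(b_J)+\mu(b'_J))$. The claim then follows from $\Phi(n)\leq n\Phi(1)$.

The two edges leaving $J$ have conductances at least $\mu(b_J)$ and $\mu(b'_J)$. Each of them either lies in $\partial S$ or ends in $S_0$. The link edges that end in $S_0$ have total conductance at most $2\mu(S_0)$. By subadditivity,
\[
\Phi(\mu(S))\leq\Phi(\mu(S_0))+\sum_J\Phi(\mu(J))\lesssim\mu(S_0)+c(\partial S)\lesssim c(\partial S).
\]
We conclude by Lemma \ref{lem:blowup}(1).
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $\sum_kP_kn_k^{1-p}<\infty$, then $\Hp(\widehat B)\neq0$.
\end{lemma}
\begin{proof}
Let $f=t$ on the ray $r_t$. Across each $k$-link, $f$ has to increase by $1/n_k$. If $p\geq2$, let it increase linearly on the flat part and stay constant afterwards. The energy of the link is then
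\[
L_km_k(L_kn_k)^{-p}=P_kn_k^{-p}.
\]
If $p<2$, put the whole increment on one edge of conductance $2M_k$, which costs $2P_kn_k^{-p}$. Since there are $n_k$ links of order $k$, the energy $\En_p(f)$ is finite. Lemma \ref{lem:blowup}(3) applies to the rays $r_0$ and $r_1$.
\end{proof}

\begin{lemma}\label{lem:constant}
If $n_k^{q-1}/Q_k\to0$, then every function in $\HD^q(\widehat B)$ is constant.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:blowup}(2), it suffices to consider a harmonic function $h$ on $B$ with $\En_q(h)<\infty$. Write $h_t=h(r_t(\infty))$.

Consider a $k$-link $\Gamma$ from $r_s$ to $r_t$, and let $\delta$ be the increment of $h$ across it. The current $I$ is constant along $\Gamma$, and $|I|\geq M_k|\delta|/3$ by \eqref{eq:resistance}. Looking at the flat part and at one edge of conductance $2M_k$, we find
\[
\En_q(h;\Gamma)=|I|^q\sum_{e\in\Gamma}c(e)^{1-q}\geq|I|^q\Big(L_km_k^{1-q}\vee(2M_k)^{1-q}\Big)\gtrsim Q_k|\delta|^q.
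\]
Since $Q_k\leq m_k$, applying \eqref{eq:ray} at both endpoints of $\Gamma$ gives
\[
Q_k|h_t-h_s|^q\lesssim\En_q(h;\Gamma)+\En_q(h;r_s)+\En_q(h;r_t).
\]
We sum over the $n_k$ links of order $k$ and use H\"older's inequality to obtain
\[
\max_{s,t\in\mathcal T_k}|h_t-h_s|^q\lesssim\frac{n_k^{q-1}}{Q_k}\,\En_q(h).
\]
The right-hand side tends to zero. Hence all the limits $h_t$ coincide, and we may assume that they vanish.

Now \eqref{eq:ray} gives
\[
\sum_{t,i}|h(r_t(i))|^q\lesssim\sum_{t,i}2^{-i}\En_q(h;r_t)<\infty.
\]
Thus $|h|>\epsilon$ holds at only finitely many vertices of the rays. Each of them lies on at most two links, and $h$ is monotone on every link. Therefore $h\in c_0$, and $h=0$ by the maximum principle.
\end{proof}

In both of the following proofs we have $P_k\geq1$, and we take $n_k$ to be the smallest power of two with $n_k^{p-1}\geq k^2P_k$. Then $n_k\to\infty$, Lemma \ref{lem:nonzero} gives $\Hp(\widehat B)\neq0$, and
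\begin{equation}\label{eq:nk}
n_k^{p-1}\lesssim k^2P_k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pansu}]
Since $\Phi$ is sublinear, we can choose non-decreasing powers of two $M_k\geq L_k^p$ so large that $\Phi(L_k^2M_k)\leq L_kM_k$. Then $P_k\geq1$, and $\widehat B$ satisfies $\IS_\Phi$ by Lemma \ref{lem:iso}. Take $q=p$. By \eqref{eq:nk},
\[
\frac{n_k^{p-1}}{Q_k}\lesssim k^2\,\frac{P_k}{Q_k}=k^2\,2^{-k|p-2|},
\]
which tends to zero because $p\neq2$. By Lemma \ref{lem:constant}, every function in $\HD^p(\widehat B)$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
We have already shown that (c) implies (b).

Suppose (b) holds and $\Hp(G)\neq0$. Then $\D^p_0+\R$ is a proper closed subspace, so some $f$ outside it has $\Ext f\in\HD^q$. This function is non-constant by Theorem \ref{thm:range}(1). Hence (b) implies (a).

It remains to show that (a) fails when (c) fails. If $q\leq d/(d-1)$, this follows from Proposition \ref{prop:cone}. Suppose $q<q_d(p)$. In Definition \ref{def:network}, let $M_k$ be the smallest power of two with $M_k\geq L_k^{d-2}$. This inequality is equivalent to $(L_km_k)^{1-1/d}\leq m_k$, so $\widehat B$ satisfies $\IS_d$ by Lemma \ref{lem:iso}. Moreover,
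\[
1\leq P_k\leq2\cdot2^{k(d-(p\vee2))},\qquad Q_k\geq2^{k(d-(q\wedge2))}.
\]
With \eqref{eq:nk}, we get
\[
\frac{n_k^{q-1}}{Q_k}\lesssim k^{2(q-1)/(p-1)}\,2^{-k\eta},\qquad\eta:=d-(q\wedge2)-\frac{q-1}{p-1}\big(d-(p\vee2)\big).
\]
The left-hand side of \eqref{eq:exponent} is strictly increasing in $q$, so $q<q_d(p)$ means exactly that $\eta>0$. By Lemma \ref{lem:constant}, every function in $\HD^q(\widehat B)$ is constant, although $\Hp(\widehat B)\neq0$.
\end{proof}

\end{document}
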